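\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{ThmA}{Main Theorem A}
\newtheorem*{ThmB}{Theorem B}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathcal N}

\begin{document}

\title[Halfspaces and Relative Quasiconvexity]
{Halfspaces and Relative Quasiconvexity in Groups that Split}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Bigdely--Wise criterion for a subgroup of a graph
of groups to be relatively quasiconvex. The argument rests on thin triangles and
the finiteness of balls in a word metric. It does not need the edge groups to be
total or almost malnormal, so it also proves a conjecture of Bigdely and Wise for
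finitely generated groups.
\end{abstract}

\maketitle

This paper explains how the relative quasiconvexity of a subgroup $H$ of a
relatively hyperbolic group $G$ can be read off from the vertex groups of a
splitting. Our starting point is that each edge of the Bass--Serre tree cuts $G$
into two relatively quasiconvex halfspaces, and that only boundedly many of these
cuts pass near any one point. A question about an arbitrarily long path in the
tree thus becomes a question about a path of bounded length.

For hyperbolic groups, Gitik gave a criterion of this kind for amalgams along a
malnormal quasiconvex subgroup \cite{Gitik}, and I.~Kapovich proved that the
vertex groups of an acylindrical splitting with quasi-isometrically embedded edge
groups are quasiconvex \cite{Kapovich}. Dahmani used convergence actions to prove
that limit groups are locally relatively quasiconvex \cite{Dahmani}. The
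criterion that concerns us is due to Bigdely and Wise \cite{BW}. More recently,
Tomar obtained a related criterion from a combination theorem for relatively
acylindrical splittings, which he proved by constructing a Bowditch boundary
\cite{Tomar}.

\begin{defn}[Tamely Generated \cite{BW}]\label{def:tame}
Suppose $G$ splits with Bass--Serre tree $T$ and relatively hyperbolic vertex
groups. A subgroup $H$ is \emph{tamely generated} if the graph of groups
$H\backslash T$ contains a finite subgraph of groups that carries all of $H$, and
whose vertex groups $H_u=H\cap G_u$ are relatively quasiconvex in the
corresponding $G_u$.
\end{defn}

In the following result (proven as Theorem~\ref{thm:tame}), the vertex groups
carry the peripheral structures induced from $G$, as they do in \cite{BW}.

\begin{ThmA}[Quasiconvexity Criterion]
Let $G$ be hyperbolic relative to a finite collection $\mathbb P$ of finitely
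generated subgroups. Suppose $G$ splits as a finite graph of groups whose edge
groups are relatively quasiconvex in $G$. Then every tamely generated subgroup of
$G$ is relatively quasiconvex.
\end{ThmA}

The main theorem of Bigdely and Wise \cite[Main Theorem~C and Thm~4.13]{BW} is
this statement with two additional hypotheses: each edge group is almost
malnormal in $G$, and each edge group is \emph{total}, meaning that it contains
every conjugate of a peripheral subgroup that it meets in an infinite set. They
conjectured that both hypotheses can be removed \cite[Conj~4.18]{BW}. Theorem~A
confirms this when $G$ is finitely generated (f.g.).

The proof in \cite{BW} assembles a fine hyperbolic graph for $G$ from graphs for
the vertex groups. To do so it first refines $\mathbb P$ and then enlarges it so
that the edge groups become parabolic. It returns to $\mathbb P$ by means of
Yang's theorems on extended peripheral structures \cite{Yang} and the
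intersection theorem for relatively quasiconvex subgroups, and it ends with an
induction on the number of edges. We need none of these steps. We keep one Cayley
graph and one peripheral structure, and our geometric input is Osin's thin
triangle theorem \cite{Osin}, which for $\mathbb P=\emptyset$ is just the
definition of hyperbolicity. Theorem~A is deduced from the following statement,
proven as Theorem~\ref{thm:main}.

\begin{ThmB}
Let $G$ be a f.g.\ relatively hyperbolic group acting on a tree with relatively
quasiconvex edge stabilizers. Suppose $H\leq G$ acts cocompactly on a subtree
$S$, and $H_u$ is relatively quasiconvex in $G$ for each vertex $u$ of $S$. Then
$H$ is relatively quasiconvex in $G$.
\end{ThmB}

{\bf The main argument:}
Let $x$ lie on a relative geodesic from $1$ to $h\in H$. Following a path in $S$,
we join $1$ to $h$ by a broken geodesic whose sides stay close to $H$. There may
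be very many sides, so thinness alone does not place $x$ near one of them.
However, all but boundedly many sides belong to an initial or a terminal portion
whose ends lie in a halfspace far from $x$. Since halfspaces are quasiconvex, we
can replace each of these two portions by one geodesic that is far from $x$. The
resulting polygon has boundedly many sides, so $x$ is close to $H$.

We prove the quasiconvexity of halfspaces by rerouting a geodesic that leaves a
halfspace along its wall. This idea is familiar from proofs that quasiconvex edge
groups force quasiconvex vertex groups. See Kharlampovich--Myasnikov \cite{KM}
for hyperbolic groups, and Bigdely--Wise \cite[Lem~4.9]{BW}, Guirardel--Levitt
\cite[Prop~3.4]{GL} and Haulmark--Hruska \cite[Prop~5.2]{HH} for relatively
hyperbolic groups. We recover that result as Lemma~\ref{lem:vertex}. Our
halfspaces overlap along their wall, as in the wallspaces of Hruska--Wise
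\cite{HW}. The step that we have not found elsewhere is the reduction to a
polygon with boundedly many sides, which takes the place of malnormality.

\section{Relatively Quasiconvex Subsets}\label{sec:subsets}

Throughout, $G$ is a f.g.\ group that is hyperbolic relative to a finite
collection $\mathbb P$. Each $P\in\mathbb P$ is then f.g.\ \cite[Thm~1.1]{Osin}.
Conversely, the group in Theorem~A is f.g., since it is generated by its
peripheral subgroups together with a finite set.

Fix a finite symmetric generating set $X$ of $G$. All distances in $G$ are
measured in the word metric $d$ of $X$, and $\N_r$ denotes a closed
$r$-neighborhood. We set $d(x,\emptyset)=\infty$. An \emph{$X$-path} is an edge
path in the Cayley graph of $X$. Let $\bar\Gamma$ be the Cayley graph of $G$ with
respect to $X\cup\bigcup_{P\in\mathbb P}P$. We write $[a,b]\subseteq G$ for the
set of vertices that lie on some geodesic of $\bar\Gamma$ from $a$ to $b$. Thus
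$[a,b]=\{a,b\}$ when $a$ and $b$ are equal or adjacent in $\bar\Gamma$.

\begin{thm}[Thin Triangles {\cite[Thm~3.26]{Osin}}]
There is $\delta\geq0$ such that
$[a,b]\subseteq\N_\delta\big([a,c]\cup[c,b]\big)$ for all $a,b,c\in G$.
\end{thm}

It follows by induction that for $n\geq1$ and $a_0,\dots,a_n\in G$ we have
\begin{equation}\label{eq:polygon}
[a_0,a_n]\ \subseteq\
\N_{(n-1)\delta}\big([a_0,a_1]\cup\dots\cup[a_{n-1},a_n]\big).
\end{equation}

\begin{defn}[Quasiconvex]\label{def:qc}
A subset $Y\subseteq G$ is \emph{$\sigma$-quasiconvex} if
$[a,b]\subseteq\N_\sigma(Y)$ for all $a,b\in Y$. It is \emph{quasiconvex} if this
holds for some $\sigma$.
\end{defn}

For subgroups this is Osin's definition of relative quasiconvexity, and we omit
the word ``relatively'' from now on. Left translation preserves
$\sigma$-quasiconvexity.

\begin{lem}[Finitely Many Cosets]\label{lem:cosets}
If $K\leq G$ is quasiconvex and $F\subseteq G$ is finite, then $KF$ is
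quasiconvex. In particular, so is each conjugate $g(Kg^{-1})$.
\end{lem}

\begin{proof}
Let $K$ be $\sigma$-quasiconvex, and let $\emptyset\neq F\subseteq\N_r(1)$. Given
$kf,k'f'\in KF$, list the vertices of a shortest $X$-path from $kf$ to $k$,
followed by those of a shortest $X$-path from $k'$ to $k'f'$. Apply
\eqref{eq:polygon} to this sequence. There are at most $2r+1$ sides, and each
lies in $\N_{\sigma+r}(K)\subseteq\N_{\sigma+2r}(KF)$.
\end{proof}

The following standard fact is needed only to unwind Definition~\ref{def:tame}.

\begin{rem}[Induced Structure and Transitivity]\label{rem:transitive}
Let $\mathcal K$ be a fine hyperbolic graph for $(G,\mathbb P)$ in the sense of
Bowditch. By Mart\'inez-Pedroza--Wise \cite[Thms~1.4 and~1.7]{MPW}, a subgroup
$B$ of a countable relatively hyperbolic group $G$ is quasiconvex if and only if
it acts cocompactly on a nonempty, connected, quasi-isometrically embedded
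subgraph $\mathcal L\subseteq\mathcal K$. In that case $\mathcal L$ is a fine
hyperbolic graph for $B$, and its vertex stabilizers give the \emph{induced}
peripheral structure of $B$. If $A$ is quasiconvex in $B$ for this structure,
then $A$ has such a subgraph in $\mathcal L$, and hence in $\mathcal K$. So $A$
is quasiconvex in $G$. This transitivity is due to Hruska \cite{Hruska}.
\end{rem}

\section{Walls and Halfspaces}\label{sec:walls}

From now on, $G$ acts without inversions on a tree $T$, and each edge stabilizer
$G_e$ is quasiconvex. We regard edges as open. Choose a vertex $o$, and any
finite subtree $D\subseteq T$ that contains $o$ and contains $so$ whenever $s$
belongs to $X$ or to a fixed finite generating set of some $P\in\mathbb P$. Since
$so\in D\cap sD$ for each such $s$, we have:
\begin{equation}\label{eq:connected}
D\cup sD \text{ is connected for } s\in X,\quad\text{and}\quad
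PD \text{ is connected for } P\in\mathbb P.
\end{equation}

\begin{defn}[Wall and Halfspace]
For $Z\subseteq T$, let
$$W(Z)=\{g\in G\ :\ gD\cap Z\neq\emptyset\}.$$
The \emph{wall} of an edge $e$ is $W(e)$. The \emph{halfspaces} of $e$ are
$U=W(T_1)$ and $V=W(T_2)$, where $T_1,T_2$ are the components of $T-e$. Note that
$U\cup V=G$, and $U\cap V=W(e)$ since $D$ is a subtree.
\end{defn}

Let $c$ be a vertex or an edge of $T$, and let $K\leq G$. An element $k\in K$
lies in $W(c)$ exactly when $k^{-1}c$ is one of the finitely many cells of $D$,
and the cell $k^{-1}c$ determines and is determined by the coset $K_ck$. Hence
\begin{equation}\label{eq:cosets}
K\cap W(c)=K_cF\quad\text{for some finite set } F.
\end{equation}
Taking $K=G$, Lemma~\ref{lem:cosets} shows that each wall is quasiconvex.
Moreover $W(ge)=gW(e)$, and $W(e)$ is empty unless $e$ is a translate of an edge
of $D$. We can therefore fix $\sigma$ so that \emph{all walls are
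$\sigma$-quasiconvex}.

\begin{lem}[Halfspaces are Quasiconvex]\label{lem:half}
Let $U,V$ be the halfspaces of an edge $e$. Then:
\begin{enumerate}[\upshape(a)]
\item $d(x,U)=d(x,W(e))$ for each $x\in V$;
\item $U$ is $(\sigma+2\delta)$-quasiconvex.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose $g\in U$ and $g'\in V$ are adjacent in $\bar\Gamma$. If $g'\in gX$, then
$gD\cup g'D$ is connected by \eqref{eq:connected} and meets both components of
$T-e$. It thus contains $e$, so $g$ or $g'$ lies in $W(e)$. If $g'\in gP$ with
$P\in\mathbb P$, then $gPD$ contains $e$ for the same reason, so $gP$ meets
$W(e)$. In either case, $g$ is equal or adjacent in $\bar\Gamma$ to a point of
$W(e)$.

{\bf (a)}: The first case shows that every $X$-path from $V$ to $U$ meets $W(e)$,
and we have $W(e)\subseteq U$.

{\bf (b)}: Let $x\notin U$ be a vertex of a geodesic of $\bar\Gamma$ with
endpoints in $U$. On this geodesic, let $a$ be the last vertex in $U$ before $x$,
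and let $b$ be the first vertex in $U$ after $x$. Each of $a,b$ is adjacent to a
vertex of $V$. So there are $p,q\in W(e)$ that are equal or adjacent to $a,b$
respectively. By \eqref{eq:polygon}, the point $x\in[a,b]$ is within $2\delta$ of
$$[a,p]\cup[p,q]\cup[q,b]\ =\ \{a,b\}\cup[p,q]\ \subseteq\ \N_\sigma(U).\qedhere$$
\end{proof}

\begin{lem}[Vertex Groups are Quasiconvex]\label{lem:vertex}
Each vertex stabilizer $G_v$ is quasiconvex.
\end{lem}

\begin{proof}
Take $o=v$, so that $G_v\subseteq W(v)$. By \eqref{eq:cosets}, $W(v)$ lies in a
bounded neighborhood of $G_v$. Let $a,b\in G_v$ and $x\in[a,b]-W(v)$. Some edge
$e$ at $v$ separates $v$ from $xD$. Then $a,b$ lie in one halfspace of $e$ and
$x$ lies in the other. By Lemma~\ref{lem:half}, $x$ is within $\sigma+2\delta$ of
$W(e)\subseteq W(v)$.
\end{proof}

\section{The Quasiconvexity Criterion}\label{sec:criterion}

\begin{thm}[Quasiconvexity from Vertex Stabilizers]\label{thm:main}
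Suppose $H\leq G$ acts cocompactly on a nonempty subtree $S\subseteq T$, and
$H_u$ is quasiconvex in $G$ for each vertex $u$ of $S$. Then $H$ is quasiconvex
in $G$.
\end{thm}

\begin{proof}
Choose $o\in S$, and choose $D$ large enough that $S\subseteq HD$. For each
vertex $u$ of $S$, the set $H\cap W(u)$ is quasiconvex by \eqref{eq:cosets} and
Lemma~\ref{lem:cosets}. There are finitely many of these sets up to translation
by $H$, so after increasing $\sigma$ they are all $\sigma$-quasiconvex. Let
$$M=\big|\N_{\sigma+4\delta}(1)\big|\cdot(\text{number of edges of } D).$$
Let $h\in H$ and $x\in[1,h]$. It suffices to show that
$d(x,H)\leq\sigma+(M+2)\delta$.

\emph{Step 1: A broken geodesic near $H$.}
Let $o=u_0,\dots,u_n=ho$ be the vertices of the geodesic from $o$ to $ho$ in $S$,
and let $e_k$ be the edge from $u_{k-1}$ to $u_k$. As $S\subseteq HD$, we can
choose $h_k\in H\cap W(e_k)$ for $1\leq k\leq n$. Put $h_0=1$ and $h_{n+1}=h$.
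Both $h_k$ and $h_{k+1}$ lie in $H\cap W(u_k)$, and so
\begin{equation}\label{eq:sides}
[h_k,h_{k+1}]\subseteq\N_\sigma(H)\quad\text{for } 0\leq k\leq n.
\end{equation}

\emph{Step 2: Few walls are near $x$.}
Call an edge $e$ \emph{near} if $d(x,W(e))\leq\sigma+4\delta$, and \emph{far}
otherwise. A near edge lies in $gD$ for some $g\in\N_{\sigma+4\delta}(x)$, so at
most $M$ edges are near. Let $u_m$ be the closest of $u_0,\dots,u_n$ to $xo$. Let
$i$ be the largest index $\leq m$ with $e_i$ far, or $i=0$ if there is none. Let
$j$ be the smallest index $>m$ with $e_j$ far, or $j=n+1$ if there is none. The
edges $e_{i+1},\dots,e_{j-1}$ are near, so $1\leq j-i\leq M+1$.

\emph{Step 3: Discarding the two ends.}
By \eqref{eq:polygon}, $x$ is within $2\delta$ of a point
$$y\in[h_0,h_i]\cup[h_i,h_j]\cup[h_j,h_{n+1}].$$
We claim that $y\in[h_i,h_j]$. If $i=0$, then $[h_0,h_i]=\{h_i\}$ lies in
$[h_i,h_j]$. If $i>0$, then $e_i$ separates $o$ from $xo$. The halfspace $U$ of
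$e_i$ on the side of $o$ contains $h_0$ and $h_i$, and the other halfspace
contains $x$. Lemma~\ref{lem:half} gives
$$[h_0,h_i]\subseteq\N_{\sigma+2\delta}(U)\quad\text{and}\quad
d(x,U)=d(x,W(e_i))>\sigma+4\delta,$$
so $y\notin[h_0,h_i]$. Symmetrically, either $j=n+1$ and
$[h_j,h_{n+1}]=\{h_j\}$, or else $e_j$ separates $ho$ from $xo$ and
$y\notin[h_j,h_{n+1}]$. This proves the claim.

Finally, apply \eqref{eq:polygon} to $h_i,h_{i+1},\dots,h_j$. There are at most
$M+1$ sides, so \eqref{eq:sides} gives $d(y,H)\leq\sigma+M\delta$. Hence
$d(x,H)\leq\sigma+(M+2)\delta$.
\end{proof}

\begin{thm}[Tamely Generated Subgroups are Quasiconvex]\label{thm:tame}
Suppose $G$ splits as a finite graph of groups with quasiconvex edge groups. Then
each tamely generated $H\leq G$ is quasiconvex.
\end{thm}

\begin{proof}
Let $T$ be the Bass--Serre tree. Its edge stabilizers are conjugates of the edge
groups, and so are quasiconvex. Its vertex stabilizers are quasiconvex by
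Lemma~\ref{lem:vertex}, and so have induced peripheral structures. Let
$S\subseteq T$ be the preimage of the finite subgraph of $H\backslash T$ given by
Definition~\ref{def:tame}. It is $H$-cocompact, and it is connected because this
subgraph carries all of $H$. For each vertex $u$ of $S$, the group $H_u$ is
quasiconvex in $G_u$, and hence in $G$ by Remark~\ref{rem:transitive}. Now
Theorem~\ref{thm:main} applies.
\end{proof}

For f.g.\ subgroups the criterion is a characterization. When the edge groups are
maximal parabolic, this is \cite[Cor~2.7]{BW}.

\begin{cor}[Characterizing Quasiconvexity]
A f.g.\ subgroup $H\leq G$ is quasiconvex if and only if $H\cap G_v$ is
quasiconvex in $G$ for each vertex $v$ of $T$.
\end{cor}

\begin{proof}
If $D$ contains $ho$ for each $h$ in a finite generating set of $H$, then $HD$ is
an $H$-cocompact subtree. So the condition is sufficient by
Theorem~\ref{thm:main}. It is necessary by Lemma~\ref{lem:vertex}, because the
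intersection of two quasiconvex subgroups is quasiconvex \cite[Thm~1.2]{Hruska}.
\end{proof}

We close by noting that the remaining hypothesis on the edge groups in Theorem~A
cannot be dropped. If a closed hyperbolic $3$-manifold fibers over the circle,
then its fundamental group splits with the fiber subgroup as both vertex group
and edge group. This subgroup is tamely generated but is not quasiconvex.

\end{document}
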